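\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{situation}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\Af}{\mathbb A}\newcommand{\HH}{\mathrm H}
\newcommand{\sD}{\mathscr D}\newcommand{\sO}{\mathscr O}\newcommand{\sL}{\mathscr L}
\newcommand{\sF}{\mathscr F}\newcommand{\sJ}{\mathscr J}\newcommand{\sA}{\mathscr A}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}
\newcommand{\an}{\mathrm{an}}\newcommand{\sat}{\mathrm{sat}}
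\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Lie}{Lie}

\title[Twisted periods and relative homology]{Twisted periods of arbitrary projective varieties and relative homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lee and Zhang identified the solutions of the GKZ systems attached to cyclic covers of toric varieties with relative homology groups. We remove the toric hypothesis. Their formula holds, for a suitable system, on every projective variety when the exponents are convergent, and for arbitrary exponents when the singularities are toroidal. It fails if both conditions are dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The periods of a family of cyclic covers of a projective variety \(X\) are integrals \(\int b^{\beta}\Omega\), where \(b\) is the equation of the branch divisor. If \(X\) is toric, they satisfy a GKZ hypergeometric system. Lee and Zhang \cite{LZ2} computed the solutions of this system at every \(b\), singular or not. Under a positivity hypothesis on the parameter, the solution space is a twisted homology group of \(X\setminus\{b=0\}\) relative to a union of toric divisors.

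This homology group makes sense for any variety with a boundary. The differential equations, however, are built from the torus action, and most varieties have no continuous symmetry. In this paper we prove the formula without any group action. The Euler operators are replaced by the Fourier transforms of polynomial vector fields on the cone over \(X\). These have coefficients of degree at most one, like the equations solved by Laplace's method, so we call the result a \emph{Laplace system}.

We first state the smooth case. Let \(X\subset\mathbf PV\) be a smooth projective variety of dimension \(n\), and let \(D=\bigcup D_i\) be a simple normal crossing divisor. Let \(\Omega\) be a homogeneous top form of degree \(-\beta\) on the cone \(Y\) over \(X\). We assume that it is a rational form times complex powers of homogeneous polynomials, of order \(a_i-1\in\CC\) along \(D_i\), with no zeros, poles or branching over \(X\setminus D\). Let \(\cM\) be the system on \(V^\vee\) given by
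\begin{equation}\label{eq:system}
p(\partial)\Phi=0,\qquad \Bigl(\sum_i x_i\,\xi_i(\partial)+h_\xi(\partial)\Bigr)\Phi=0 .
\end{equation}
Here \(p\) runs over the ideal of \(Y\). The field \(\xi=\sum\xi_i(y)\partial/\partial y_i\) runs over the polynomial vector fields which vanish at \(0\), are tangent to \(Y\) and to the cone over \(D\), and satisfy \(\Lie_\xi\Omega=h_\xi\Omega\) with \(h_\xi\) a polynomial.

\begin{theorema}\label{thm:A}
Suppose that \(\beta\notin\NN=\{0,1,2,\dots\}\), and put \(I=\{i\mid a_i\in\ZZ_{>0}\}\). For every \(b\in V^\vee\),
\[
\Sol^0(\cM)_b\cong \HH_n\bigl(U_b,\,U_b\cap\textstyle\bigcup_{i\in I}D_i;\ \sL_b\bigr).
\]
Here \(U_b=X\setminus(\{b=0\}\cup\bigcup_{i\notin I}D_i)\), and \(\sL_b\) is the local system of branches of \(b^\beta\Omega\). If \(\beta\notin\ZZ\), then for every \(q\) the space \(\Sol^q(\cM)_b\) is the homology of the same pair in degree \(n-q\).
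\end{theorema}

We write \(\Sol^q=\mathcal Ext^q_{\sD}(-,\sO^{\an})\). No positivity is imposed on the \(a_i\). If \(X\) is embedded by a high power of an ample line bundle, equations of order at most two suffice.

The full result is Theorem~\ref{thm:main}. It allows several branch divisors and singular pairs, and it contains the main theorem of \cite{LZ2}. The Laplace system has the expected solutions for all exponents if the singularities are toroidal, and for convergent exponents if they are quasi-homogeneous. For convergent exponents and \emph{arbitrary} singularities, a saturation of the Laplace system has the expected solutions.

One would like a single formula for all singularities and all exponents. Example~\ref{ex:four} shows that none of this shape exists, whatever part of the boundary the chains may end on. In that generality we prove the equality of Euler characteristics, and hence a formula for the rank. Saturation is also unavoidable: an isolated singularity of the boundary gives the Laplace system exactly \(\mu-\tau\) extra solutions (Proposition~\ref{prop:defect}).

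The earlier results of this kind concern varieties with a dense orbit. For tori, the non-resonant case is due to Gel'fand, Kapranov and Zelevinsky \cite{GKZ}. Resonant systems were expressed as direct images in \cite{SW,Re}, and relative homology appears in \cite{HLYZ,LZ1,LZ2}. Steiner \cite{St} described every normal GKZ system by a mixture of \(!\)- and \(*\)-extensions; our boundary conditions reduce to his for a torus action. Other groups lead to Kapranov's systems \cite{Ka} and to tautological systems \cite{LSY}. For homogeneous spaces these are treated in \cite{HLZ,GRSSW,GRSW}. Groups larger than the torus of a smooth toric variety are considered, at the Calabi--Yau parameter, in \cite[\S4]{HLYZ}.

The proof has three steps. Section~\ref{sec:red} reduces the problem to a \(\sD\)-module on \(X\setminus\{b=0\}\). This follows the idea of Huang, Lian and Zhu \cite{HLZ}, and the module is of the type studied by Etingof and Schedler \cite{ES}. Section~\ref{sec:local} computes it near a toroidal point, using the weight argument familiar from logarithmic comparison theorems \cite{CNM,KN,BS}. Section~\ref{sec:push} compares it, for convergent exponents, with the \(!\)-pushforward from the open part. For the saturated system we use the description of that pushforward due to Beilinson and Bernstein \cite{BB,Gi}.

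\section{Laplace systems}\label{sec:systems}
In this section we define the two systems and state the main theorem.

\begin{situation}\label{sit:data}
We fix the following data.
\begin{enumerate}
\item A vector space \(V=V_1\times\dots\times V_r\) with coordinates \(y_i\), and dual coordinates \(x_i\) on \(V^\vee\). Degrees are multidegrees in \(\ZZ^r\), and \(E_k\) is the Euler field of \(V_k\).
\item An irreducible closed subvariety \(X\subset\prod\mathbf PV_k\) of dimension \(n\). We denote its multicone by \(Y\subset V\).
\item A multivalued form \(\Omega=\eta\prod f_l^{\alpha_l}\) on \(Y\). Here \(\eta\) is a nonzero homogeneous rational \((n+r)\)-form, the \(f_l\in\CC[Y]\) are nonzero and homogeneous, and \(\alpha_l\in\CC\).
\end{enumerate}
Define \(\beta_k\) by \(\Lie_{E_k}\Omega=-\beta_k\Omega\). \emph{We always assume that \(\beta_k\notin\NN\) for all \(k\).}

For \(b=(b_1,\dots,b_r)\in V^\vee\) put \(\Af_b=\prod(\mathbf PV_k\setminus\{b_k=0\})\), which is an affine space or empty. A subscript \(b\) on a subset of \(X\) denotes its intersection with \(\Af_b\). The equation
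\[
b^\beta\Omega=d\log b_1\wedge\dots\wedge d\log b_r\wedge\omega_b,\qquad b^\beta=\textstyle\prod b_k^{\beta_k},
\]
defines a multivalued \(n\)-form \(\omega_b\) on \(X_b\). For a vector field \(\xi\) on \(X_b\) put \(\dv\xi=\Lie_\xi\omega_b/\omega_b\).
\end{situation}

\begin{situation}\textbf{The Laplace system.}
Define an anti-isomorphism \(Q\mapsto\widehat Q\) from \(\sD_V\) to \(\sD_{V^\vee}\) by \(\widehat Qe^{\langle x,y\rangle}=Qe^{\langle x,y\rangle}\). A right ideal \(\sJ\subset\sD_V\) then gives a left module \(\sD_{V^\vee}/\widehat\sJ\).

Let \(\Xi\) be a set of homogeneous polynomial vector fields on \(V\), with degrees in \(\NN^r\), which contains \(E_1,\dots,E_r\). We require each \(\xi\in\Xi\) to be tangent to \(Y\) and to satisfy \(\Lie_\xi\Omega=h_\xi\Omega\) with \(h_\xi\) a homogeneous polynomial. Let \(\sJ\) be generated by the ideal of \(Y\) and the operators \(\xi+h_\xi\). The \emph{Laplace system} is \(\cM=\sD_{V^\vee}/\widehat\sJ\). Its equations are \eqref{eq:system}.

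The fields \(\xi/b^{\deg\xi}\) descend to \(X_b\) and generate a coherent sheaf \(\sF\) of vector fields on \(X\). We require that \(\sF\) be closed under the bracket and have rank \(n\). Let \(X^\circ\) be the set of smooth points at which \(\sF=T_X\), and put \(\partial X=X\setminus X^\circ\). The local flows of \(\sF\) preserve \(\sF\), and hence \(\partial X\). Since \(\dv\) is regular on \(\sF\), the branches of \(\omega_b\) are holomorphic and nowhere zero on \(X_b^\circ\).

If \(X\) is normal and \(D\) is a reduced divisor containing the support of the divisor of \(\Omega\), one can achieve \(\sF=T_X(-\log D)\). Indeed, logarithmic fields on \(X_b\) have regular divergence, and it suffices to clear denominators.
\end{situation}

\begin{situation}\textbf{The saturated system.}
Instead of \(\Xi\), choose a nonzero homogeneous \(f\in\CC[Y]\) such that \(X^\circ=X\setminus\{f=0\}\) is smooth and the branches of \(\Omega\) are holomorphic and nowhere zero over it. Put \(\partial X=\{f=0\}\). Top forms are right \(\sD\)-modules, so \(f^s\Omega\) is a section of a right \(\sD_V[s]\)-module, namely the direct image from the part of \(Y\) over \(X^\circ\).

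Let \(\sJ^\sat\) be generated by the operators \(Q(0)\), where \(Q(s)\in\sD_V[s]\) annihilates \(f^s\Omega\) and is homogeneous with degree in \(\NN^r\). The \emph{saturated system} is \(\cM^\sat=\sD_{V^\vee}/\widehat{\sJ^\sat}\). At the generic point of \(Y\), the annihilator of \(f^s\Omega\) is generated by operators of order at most one. It is therefore their saturation, just as a toric ideal is the saturation of a lattice basis ideal.
\end{situation}

\begin{situation}\textbf{Hypotheses.}
Let \(\pi\colon\widetilde X\to X\) be a resolution which is an isomorphism over \(X^\circ\) and such that \(\pi^{-1}(\partial X)=\bigcup D_i\) has simple normal crossings. Locally \(\pi^*\omega_b\) is \(\prod z_i^{a_i}\) times a nowhere vanishing logarithmic \(n\)-form, where \(z_i\) is an equation of \(D_i\). The \emph{exponents} \(a_i\) do not depend on \(b\). We shall use three conditions.
\begin{itemize}
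\item[(C)] \emph{Convergence.} All \(a_i\) have positive real part. This does not depend on \(\pi\).
\item[(T)] \emph{Toroidal singularities.} Every analytic germ \((X,x)\) is isomorphic to the germ of a normal affine toric variety at a fixed point, in such a way that \(\sF^\an_x\) contains the Lie algebra of the torus.
\item[(Q)] \emph{Quasi-homogeneous singularities.} There is a finite algebraic stratification of \(\partial X\), and for each \(x\in\partial X\) a field \(\xi\in\sF_x^\an\), with the following properties. The maximal ideal of \(\sO^\an_{X,x}\) is generated by eigenfunctions of \(\xi\) with eigenvalues in \(\NN\). Near \(x\), the zero set of \(\xi\) contains the stratum of \(x\) and lies in \(\partial X\).
\end{itemize}
For \(\sF=T_X(-\log D)\), condition (T) holds for every toroidal pair, and (Q) holds for instance for every hyperplane arrangement.
\end{situation}

\begin{situation}\textbf{Relative homology.}
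Let \(\sL_b\) be the local system on \(X_b^\circ\) spanned by the branches of \(\omega_b\). For a Zariski closed subset \(Z\subset\partial X\) put
\[
\HH_q(X_b,Z_b;\sL_b)=\HH_q(X_b^\circ,X_b^\circ\cap W;\sL_b),
\]
where \(W\) is a regular neighborhood of \(Z_b\) in \(X_b\), for a triangulation compatible with \(\partial X_b\) and \(Z_b\). Thus chains may end on \(Z\), and they avoid the rest of the boundary. This group is dual to \(\HH^{q-n}(X_b,K_Z)\), where
\[
K_Z=\varpi_!R\iota_*\sL_b^\vee[n],\qquad X_b^\circ\xrightarrow{\ \iota\ }X_b\setminus Z\xrightarrow{\ \varpi\ }X_b .
\]

Under (T), let \(U\subset X\) be the set of points near which some holomorphic section \(\theta\) of \(\bigwedge^n\sF\) satisfies \(\omega_b(\theta)=1\) for some branch of \(\omega_b\). Here \(b\) is any element such that \(X_b\) contains the point; changing \(b\) multiplies \(\omega_b\) by a local unit. Put \(Z(\Omega)=X\setminus U\). It lies in \(\partial X\), and we show in \S\ref{sit:local} that it is Zariski closed.
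\end{situation}

\begin{theorem}\label{thm:main}
For data as in \S\ref{sit:data} and every \(b\in V^\vee\), the following hold.
\begin{enumerate}
\item Under \textup{(T)}, for arbitrary exponents, \(\Sol^0(\cM)_b\cong\HH_n(X_b,Z(\Omega)_b;\sL_b)\).
\item Under \textup{(Q)} and \textup{(C)}, \(\Sol^0(\cM)_b\cong\HH_n(X_b,\partial X_b;\sL_b)\).
\item Under \textup{(C)}, for arbitrary singularities, \(\Sol^0(\cM^\sat)_b\cong\HH_n(X_b,\partial X_b;\sL_b)\).
\end{enumerate}
Suppose in addition that no \(\beta_k\) is an integer.
\begin{enumerate}\setcounter{enumi}{3}
\item In each of these three cases the system is regular holonomic. If the corresponding \(K_Z\) is perverse, then \(\Sol^q_b\cong\HH_{n-q}(X_b,Z_b;\sL_b)\) for all \(q\).
\item For arbitrary singularities and exponents, \(\cM^\sat\) is regular holonomic and
\[
\sum_q(-1)^q\dim\Sol^q(\cM^\sat)_b=(-1)^n\chi(X_b^\circ).
\]
In particular its rank is \((-1)^n\chi(X^\circ_b)\) for general \(b\).
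\end{enumerate}
\end{theorem}

The complex \(K_{\partial X}\) is perverse when \(X_b^\circ\) is affine, which is always so in (3). The next result shows that (Q) is needed in (2).

\begin{proposition}\label{prop:defect}
Let \(X\) be smooth with \(n\ge2\), let \(D\) be a reduced divisor with isolated singularities, and let \(\sF=T_X(-\log D)\). Suppose that \(\Omega\) has the same order \(\alpha\) along all components of \(D\), with \(\operatorname{Re}\alpha\ge0\). Then
\[
\dim\Sol^0(\cM)_b=\dim\HH_n(X_b,D_b;\sL_b)+\sum_{x\in\operatorname{Sing}D_b}(\mu_x-\tau_x),
\]
where \(\mu_x\) and \(\tau_x\) are the Milnor and Tjurina numbers.
\end{proposition}

By K.~Saito's theorem \cite{SaK}, \(\mu_x=\tau_x\) exactly when the singularity is quasi-homogeneous. We now give examples.

\begin{instance}[The theorem of Lee and Zhang]
Let \(A\) and \(\beta\) be as in \cite[\S2]{LZ2}. Let \(X\) be the closure of the torus in \(\prod\mathbf PV_k\), which need not be normal. Take \(\Omega=s^{-\beta}\frac{ds}s\wedge\frac{dt}t\), and let \(\Xi\) be the Lie algebra of the torus of \(Y\). Then \(\cM=\cM_{A,\beta}\).

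Condition (Q) holds for the stratification by orbits, with \(\xi\) a cocharacter in the relative interior of the corresponding cone. On a toric resolution, and in the notation of \cite{LZ2}, the exponent along \(D_\rho\) is \(-\sum_k a_{\rho,k}\beta_k\). This is the value at \(-\beta\) of a nonzero linear form which is nonnegative on the columns of \(A\). So their hypothesis that \(-\beta\) is interior to the cone of \(A\) implies (C).

The cohomology of \(K_{\partial X}\) can be computed on the resolution, and there the \(!\)- and \(*\)-extensions agree along divisors with non-integral exponent. Hence (2) gives the main theorem of \cite{LZ2}.
\end{instance}

\begin{instance}[A hypersurface]
Let \(X=\{g=0\}\subset\mathbf P^{N-1}\), \(N\geq3\), be smooth of degree \(\delta\) and transversal to \(\{y_1=0\}\). Let \(D\) be this hyperplane section. Take \(\Omega=y_1^\alpha\operatorname{Res}(dy/g)\), so that \(\beta=\delta-N-\alpha\), and assume \(\beta\notin\NN\). Write \(g_i=\partial g/\partial y_i\). The fields \(g_j\partial_{y_i}-g_i\partial_{y_j}\) and \(y_1(g_j\partial_{y_1}-g_1\partial_{y_j})\), for \(i,j\ge2\), generate \(T_X(-\log D)\). The operators of the Laplace system are
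\begin{gather*}
g(\partial),\qquad \textstyle\sum_l x_l\partial_l-\beta,\qquad x_ig_j(\partial)-x_jg_i(\partial),\\
(x_1\partial_1+\alpha+1)g_j(\partial)-x_j\partial_1g_1(\partial).
\end{gather*}
The solution space at any \(b\) is \(\HH_n(X_b,D_b)\) if \(\alpha\in\NN\), and \(\HH_n(X_b\setminus D;\sL_b)\) otherwise. For a plane cubic and \(\alpha\notin\ZZ\), we obtain a complete system of rank \(6\) for the integrals \(\int(b/y_1)^\beta dz\) on an elliptic curve.
\end{instance}

\begin{instance}[Extended GKZ systems]
Let \(X\) be normal and toric. Let \(\Xi\) be the Lie algebra of a subgroup of \(\prod\mathrm{GL}(V_k)\) which contains the torus, preserves \(Y\), and preserves \(\Omega\) up to scalars. Then (T) holds, and (1) applies to all such parameters.

The set \(Z(\Omega)\) need not be a divisor. Suppose that in some chart \(\sF=\langle u\partial_u,v\partial_v,u\partial_v\rangle\) and \(\omega_b=u^{-m}du\wedge dv\), as happens for a Borel subgroup acting on \(\mathbf P^2\). Then \(\bigwedge^2\sF\) has image \((u^2,uv)\,\partial_u\wedge\partial_v\). Chains may therefore end anywhere on \(\{u=0\}\) if \(m=0\), only at the origin if \(m=1\), and nowhere if \(m=2,3,\dots\).
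\end{instance}

\begin{instance}[Failure in general]\label{ex:four}
Let \(X=\mathbf P^2\) and \(V=\CC^3\), and let \(g(y_1,y_2)\) be a product of four pairwise non-proportional linear forms. Take \(\Omega=g^{-1/2}y_3^{-1-\beta}dy\), \(f=gy_3\), \(\sF=T_X(-\log f)\) and \(b=y_3\). Then \(X_b=\CC^2\) and \(\omega_b=g^{-1/2}dy_1\wedge dy_2\). Condition (Q) holds, while (C) and (T) fail.

On \(\CC^2\) the sheaf \(\sF\) is generated by the Euler field and the Hamiltonian field of \(g\). Both have divergence zero, and their images on polynomials together span the maximal ideal of the origin. By Lemma~\ref{lem:formal} below, \(\Sol^0(\cM)_b\) is the line spanned by \(x_3^\beta\). The same holds for \(\cM^\sat\), because the annihilator of \(g^s\) is generated by the operators coming from these two fields \cite{Ya}.

On the other hand, \(X_b^\circ\cong\CC^*\times(\mathbf P^1\setminus\{4\text{ points}\})\). The monodromy is trivial on the first factor and is \(-1\) around each of the four points. So \(\HH_2(X_b^\circ;\sL_b)\) has dimension \(2\). The stalks of \(K_\emptyset\) vanish on \(\partial X_b\setminus\{0\}\), and by homogeneity its global cohomology equals its stalk at \(0\). Hence \(\HH_2(X_b,Z_b;\sL_b)\) has dimension \(2\) if \(0\notin Z\), and dimension \(0\) if \(0\in Z\). No choice of \(Z\) gives the solution space.
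\end{instance}

\section{Preliminaries on algebraic \texorpdfstring{\(\sD\)}{D}-modules}
On an affine space \(\Af\) with coordinates \(z_i\) we use right \(\sD\)-modules, and put \(\DR(K)=K^\an\otimes^L_{\sD^\an}\sO^\an\). We need the following standard facts; see \cite{HTT} for the first two.

\begin{situation}\label{d:rh}
On regular holonomic complexes, \(\DR\) turns \(j_+\) and \(j_!\) into \(Rj_*\) and \(Rj_!\). For such a complex \(K\) on \(\Af\), and for every sufficiently large open ball \(B\) about the origin,
\[
K\otimes^L_\sD\sO(\Af)\cong R\Gamma(\Af^\an,\DR K)\cong K\otimes^L_\sD\sO^\an(B).
\]
\end{situation}

\begin{situation}\label{d:cons}
A morphism of holonomic complexes, regular or not, is an isomorphism if it becomes one after applying \(\DR\).
\end{situation}

\begin{situation}\label{d:ind}
Let \(\sA^\bullet\) be a complex of \(\sO\)-modules of twisted differential forms on a subvariety of \(\Af\). Then \(\sA^\bullet\otimes_\sO\sD\) is a complex of right \(\sD\)-modules, with differential
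\[
\alpha\otimes Q\mapsto d\alpha\otimes Q+\textstyle\sum_i dz_i\wedge\alpha\otimes\partial_iQ .
\]
Applying \(\otimes^L_\sD\sO\) to it recovers \(\sA^\bullet\) \cite{SaM}.
\end{situation}

\begin{situation}\label{d:lattice}
Let \(j\) be the inclusion of \(\{f\ne0\}\) in \(\Af\), and let \(\cE\) be a holonomic module on this open set, generated by a section \(u\). Put \(\Lambda=\CC[s]_{(s)}\) and \(L_+=j_+(\cE\otimes\Lambda f^s)\). For \(k\gg0\), the \(\sD\otimes\Lambda\)-submodule \(L_!\) generated by \(uf^{s+k}\) is independent of \(k\). It contains \(s^mL_+\) for some \(m\), and \(L_!/sL_!\cong j_!\cE\). See \cite[\S4.2]{BB} and \cite[\S3]{Gi}.
\end{situation}

\begin{situation}\label{d:ft}
The Fourier transform of a monodromic regular holonomic module is regular holonomic \cite[Th\'eor\`eme 7.24]{Bry}. For a regular holonomic module, the formal and the holomorphic solution complexes at a point agree \cite{KK}.
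\end{situation}

\section{Reductions}\label{sec:red}
In this section \(\sJ\) denotes either of the two ideals of \S\ref{sec:systems}, and \(\cM\) the corresponding system. For a homogeneous generator \(Q\) of \(\sJ\), of degree \(d\in\NN^r\), define a differential operator on \(\Af_b\) by
\[
Q_b(\psi)=b^{-\beta}Q(\psi\, b^{\beta-d}).
\]
Let \(\sJ_b\) be the right ideal generated by the \(Q_b\), and put \(\cN_b=\sD_{\Af_b}/\sJ_b\).

\begin{situation}\label{sit:N}
For the Laplace system, \(\sJ_b\) is generated by the ideal of \(X_b\) and the operators \(\xi+\dv\xi\) with \(\xi\in\sF(X_b)\).

For the saturated system, put \(f_b=f/b^{\deg f}\). On \(\{b_1\cdots b_r\neq0\}\cong(\CC^*)^r\times\Af_b\), the form \(f^s\Omega\) is the exterior product of \(b^{s\deg f-\beta}\bigwedge d\log b_k\) and \(f_b^s\omega_b\). So an operator of degree zero annihilates \(f^s\Omega\) exactly when substituting \(\beta_k-s\deg_kf\) for \(E_k\) gives an operator annihilating \(f_b^s\omega_b\). Denominators can be cleared by multiplying on the right by powers of the \(b_k\). Hence in this case
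\[
\cN_b=(f_b^s\omega_b)\sD[s]\big/s\,(f_b^s\omega_b)\sD[s].
\]

In both cases, away from \(\partial X_b\) the module \(\cN_b\) is the direct image of the rank one connection \(\cE=\sO\omega_b\) on \(X_b^\circ\). This connection is regular, and \(\DR\cE=\sL_b^\vee[n]\). We write \(j\colon X_b^\circ\to\Af_b\) for the inclusion.
\end{situation}

\begin{lemma}\label{lem:formal}
The formal solutions of \(\cM\) at \(b\) correspond bijectively to the linear forms \(\ell\) on \(\cN_b\otimes_\sD\sO(\Af_b)=\sO(\Af_b)/\sJ_b\sO(\Af_b)\). The solution attached to \(\ell\) is \(\ell\bigl(\prod_k(x^{(k)}/b_k)^{\beta_k}\bigr)\), expanded in powers of \(x-b\), where \(x^{(k)}\) is the component of \(x\) in \(V_k^\vee\).
\end{lemma}
\begin{proof}
A formal power series at \(b\) can be written uniquely as \(\Phi(x)=\ell'(e^{x-b}e^b)\), with \(\ell'\) a linear form on \(\CC[V]e^b\). Since \(\widehat Q\Phi=\ell'(Qe^x)\), the series is a solution exactly when \(\ell'\) vanishes on \(\sJ\CC[V]e^b\).

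For \(m\in\NN^r\) put \([\beta]_m=\prod_k\beta_k(\beta_k-1)\cdots(\beta_k-m_k+1)\), which is nonzero. Define
\[
\kappa\colon\CC[V]e^b\to\sO(\Af_b),\qquad \kappa(\varphi e^b)=[\beta]_m\,\varphi/b^m\quad(\deg\varphi=m).
\]
We have \((E_k-\beta_k)(\varphi e^b)=((m_k-\beta_k)\varphi+b_k\varphi)e^b\). After rescaling by \([\beta]_m\), the quotient by these elements is the direct limit of the spaces \(\CC[V]_m\) under multiplication by the \(b_k\). Thus \(\kappa\) identifies this quotient with \(\sO(\Af_b)\).

Let \(Q\) be a generator of degree \(d\). There are polynomials \(\psi_l\) of degree \(m+d+l\), for \(l\in\NN^r\), such that \(Q(\varphi F(b))=\sum_l\psi_lF^{(l)}(b)\) for every function \(F\) of \(r\) variables. Apply this to \(e^b\) and to \(b^{\beta-m-d}\). Since \([\beta]_{m+d+l}=[\beta]_{m+d}[\beta-m-d]_l\), we get
\[
\kappa\bigl(Q(\varphi e^b)\bigr)=[\beta]_{m+d}\,Q_b(\varphi/b^m).
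\]
So \(\kappa\) maps \(\sJ\CC[V]e^b\) onto \(\sJ_b\sO(\Af_b)\). The formula for the solution is the binomial series.
\end{proof}

\begin{proposition}\label{prop:red}
Suppose that \(\cN_b\) is regular holonomic for all \(b\). Then
\begin{equation}\label{eq:tor}
\Sol^q(\cM)_b\cong\operatorname{Tor}_q^\sD\bigl(\cN_b,\sO(\Af_b)\bigr)^\vee
\end{equation}
holds for \(q=0\). If no \(\beta_k\) is an integer, then \(\cM\) is regular holonomic and \eqref{eq:tor} holds for all \(q\).
\end{proposition}
\begin{proof}
By \S\ref{d:rh}, the space \(\cN_b\otimes_\sD\sO(\Af_b)\) is finite-dimensional and equals \(\cN_b\otimes_\sD\sO^\an(B)\). The latter is the cokernel of a continuous map of Fr\'echet spaces, whose image is therefore closed. Hence each \(\ell\) in Lemma~\ref{lem:formal} extends continuously to \(\sO^\an(B)\). For \(x\) near \(b\) the binomial series converges uniformly on \(B\). So every formal solution converges, which proves the case \(q=0\).

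Now let all \(\beta_k\) be non-integral, and put \(\cN=\sD_V/\sJ\). The field \(E_k\) acts semisimply on \(\cN\), and on its localizations at homogeneous polynomials, with eigenvalues in \(\beta_k+\ZZ\). On a module supported on the subspace where the \(V_k\)-component vanishes, it has only integral eigenvalues. So the local cohomology of \(\cN\) along these subspaces vanishes, and \(\cN\) is the direct image of its restriction to \(\prod(V_k\setminus0)\).

This open set is covered by the sets \((\CC^*)^r\times\Af_b\). On each of them, \(\cN\) is the exterior product of a Kummer connection and \(\cN_b\). Thus \(\cN\) is regular holonomic and monodromic. By \S\ref{d:ft}, \(\cM\) is regular holonomic, and its solution complex at \(b\) is dual to \(\cN\otimes^L_\sD\CC[V]e^b\).

Inverting \(b_k\) does not change this last complex. Indeed, by Kashiwara's equivalence the cone of the localization map contributes a twisted de Rham complex on the hyperplane \(\{b_k=0\}\). There \(e^b\) is invariant under \(E_k\). So \(\Lie_{E_k}\) has non-integral eigenvalues on that complex, and it is also null-homotopic; hence the complex is acyclic. Finally, a Kummer connection on \(\CC^*\) twisted by \(e^{b_k}\) has one-dimensional de Rham cohomology, placed in degree \(0\). The K\"unneth formula gives \eqref{eq:tor}.
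\end{proof}

\section{A local computation at toroidal points}\label{sec:local}
Assume (T). Let \(\sA^{n-q}\) be the coherent sheaf on \(X_b\) of contractions \(\iota_\theta\omega_b\), with \(\theta\in\bigwedge^q\sF\). Since \(\sF\) is closed under the bracket and has regular divergences, Cartan's formulas show that \(\sA^\bullet\) is stable under \(d\).

\begin{situation}\label{sit:local}
Fix \(x\in X_b\). By (T), we identify \((X,x)\) with the germ at the fixed point of \(S=\operatorname{Spec}\CC[\sigma^\vee\cap M]\). Let \(\mathfrak t\) be the Lie algebra of the torus, \(\partial_v\) the field given by \(v\in\mathfrak t\), and \(\omega_0\) an invariant volume form. Let \(\xi_0\) be the field of a cocharacter in the interior of \(\sigma\). It has positive integral weights on the maximal ideal, and so it acts bijectively on it.

After multiplying \(\omega_b\) by a unit, which changes neither \(\sA^\bullet\) nor \(U\), we may therefore assume that \(\dv\xi_0\) is constant. Then \(\xi_0(\dv\partial_v)=\partial_v(\dv\xi_0)=0\), so every \(\dv\partial_v\) is constant. The form thus becomes \(\omega=t^a\omega_0\), with \(a\in M\otimes\CC\).

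The module \(\sF_x^\an\) is stable under \(\mathfrak t\), so it is generated by homogeneous fields \(t^m\partial_v\). It follows that, near \(x\), the closed set \(Z(\Omega)\) is a union of torus orbits. It is therefore analytic, and algebraic by Chow's theorem.
\end{situation}

\begin{lemma}\label{lem:stalk}
If \(x\in Z(\Omega)\), the complex \(\sA_x^{\bullet,\an}\) is acyclic. If \(x\in U\), restriction gives a quasi-isomorphism \(\sA_x^{\bullet,\an}\to(Rj_*\sL_b^\vee)_x\).
\end{lemma}
\begin{proof}
The operator \(\Lie_{\xi_0}\) is null-homotopic. It is invertible on the series with no term of weight zero, since the other weights are bounded away from \(0\). The part of weight zero is finite-dimensional, and the same argument applies to it for all of \(\mathfrak t\). So the complex is quasi-isomorphic to its subcomplex \(\sA^{\mathfrak t}\) of torus-invariant forms.

If \(\iota_\theta\omega\) is invariant and nonzero, then contracting it with suitable elements of \(\mathfrak t\) gives a nonzero constant. So \(x\in U\), and the first assertion follows.

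Let \(x\in U\). The image of \(\bigwedge^n\sF_x^\an\) is generated by monomial multiples of \(\omega_0^{-1}\), and it contains \(t^{-a}\omega_0^{-1}\). Hence there are fields \(\theta_i=t^{m_i}\partial_{v_i}\in\sF_x^\an\) such that \(v_1,\dots,v_n\) is a basis of \(\mathfrak t\) and \(\sum m_i=-a\).

Let \(\rho\) be the primitive generator of a ray of \(\sigma\). Since \(\theta_i\) is regular along \(D_\rho\), either \(\langle m_i,\rho\rangle\ge0\), or \(\langle m_i,\rho\rangle=-1\) and \(v_i\in\CC\rho\). The second case occurs for at most one \(i\), so \(\langle a,\rho\rangle\le1\). There are two kinds of rays.
\begin{itemize}
\item If \(\langle a,\rho\rangle\le0\), then \(\omega\) has a pole along \(D_\rho\). So \(D_\rho\subset\partial X\), all \(\theta_i\) are tangent to \(D_\rho\), and \(\langle m_i,\rho\rangle\ge0\) for all \(i\).
\item Call the remaining rays \(\rho_1,\dots,\rho_k\). After renumbering and rescaling the \(\theta_i\), we have \(v_i=\rho_i\) and \(\langle m_l,\rho_i\rangle=-\delta_{li}\) for \(i\le k\) and \(l\le n\).
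\end{itemize}

Let \(M'\subset M\) be the annihilator of \(\rho_1,\dots,\rho_k\), and put \(T'=\operatorname{Spec}\CC[M']\). The complement \(S'\) of the polar divisors in \(S\) is an open toric subvariety of \(\Af^k\times T'\), where \(\Af^k\) has coordinates \(z_i=t^{-m_i}\). For \(i\le k\), the field \(\theta_i=\partial/\partial z_i\) is locally nilpotent on \(\CC[S]\) and tangent to the polar divisors. So \(S'\) is stable under translations, and \(S'=\Af^k\times T'\).

The field \(\theta_1\wedge\dots\wedge\theta_n\) does not vanish on \(S'\), so \(X^\circ=S'\) near \(x\). Since \(a\in M\), the local system is trivial near \(x\). As \(\xi_0\) contracts \(S\) to \(x\), the cohomology of \((Rj_*\sL_b^\vee)_x\) is \(\HH^\bullet(S')=\bigwedge^\bullet M'_\CC\). This is the space of invariant forms which are regular on \(S'\).

That space contains \(\sA^{\mathfrak t}\). Conversely, \(t^{m_{k+1}+\dots+m_n}\) is regular on \(S\), so
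\[
t^{m_{k+1}+\dots+m_n}\,\iota_{\theta_1}\cdots\iota_{\theta_k}\omega=\iota_{\partial_{\rho_1}}\cdots\iota_{\partial_{\rho_k}}\omega_0
\]
belongs to \(\sA^{\mathfrak t}\). This form spans \(\bigwedge^{n-k}M'_\CC\), and its contractions with elements of \(\mathfrak t\) span the rest of \(\bigwedge^\bullet M'_\CC\).
\end{proof}

\begin{proposition}\label{prop:T}
Under \textup{(T)}, the complex \(C=\sA^\bullet\otimes\sD_{\Af_b}[n]\) is regular holonomic and lies in degrees \(\le0\). Moreover \(\HH^0C=\cN_b\) and \(\DR C\cong K_{Z(\Omega)}\).
\end{proposition}
\begin{proof}
The differential of \S\ref{d:ind} satisfies
\begin{equation}\label{eq:diff}
\iota_\xi\omega_b\otimes1\longmapsto\omega_b\otimes(\xi+\dv\xi),
\end{equation}
so \(\HH^0C=\cN_b\). Filter \(C\) by the order of operators. On the associated graded complex, \(\iota_\xi\) is a null-homotopy for multiplication by the symbol of \(\xi\). So the characteristic varieties of the cohomology of \(C\) consist of covectors at points of \(X_b\) which annihilate \(\sF\). Locally they lie in the conormal bundles of finitely many torus orbits. Hence \(C\) is holonomic.

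On \(\Af_b\setminus Z(\Omega)\) the natural map \(C\to j_+\cE\) is an isomorphism, by Lemma~\ref{lem:stalk} and \S\ref{d:cons}. So the restriction of \(C\) to this open set is regular, and its \(!\)-extension has de Rham complex \(K_{Z(\Omega)}\). The stalks of \(\DR C\) vanish on \(Z(\Omega)\) by the same lemma. By \S\ref{d:cons} again, the adjunction map from the \(!\)-extension to \(C\) is an isomorphism.
\end{proof}

\section{Comparison with the \texorpdfstring{\(!\)}{!}-pushforward}\label{sec:push}
In this section we assume (C), and the singularities are arbitrary unless stated otherwise. The complex \(j_!\cE\) lies in degrees \(\le0\), and \(\HH^0j_!\cE\) has no nonzero quotient supported on \(\partial X_b\).

\begin{situation}\label{sit:section}
On \(\widetilde X_b=\pi^{-1}(X_b)\), let \(\widetilde\sA^\bullet\) be the complex of contractions of \(\pi^*\omega_b\) with logarithmic polyvector fields. It is the de Rham complex of a logarithmic connection with residues \(a_i\). Since \(z\partial_z+a_i\) is bijective on convergent power series in \(z\), its analytic stalks on \(\bigcup D_i\) are acyclic; compare \cite{EV}. By \S\ref{d:cons}, the induced complex of \(\sD\)-modules is the \(!\)-extension of \(\cE\) to \(\widetilde X_b\). As \(\pi\) is proper,
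\[
j_!\cE\cong R\pi_*\bigl(\widetilde\sA^\bullet\otimes\pi^*\sD_{\Af_b}\bigr)[n].
\]
The element \(\pi^*\omega_b\otimes1\) thus defines a section \(\epsilon\) of \(\HH^0j_!\cE\) which extends \(\omega_b\).

For the saturated system, the same construction applies to \(f_b^s\omega_b\) with coefficients in \(\CC[s]/(s^m)\), because the residues change only by nilpotent terms.
\end{situation}

\begin{lemma}\label{lem:split}
For the Laplace system, \(\cN_b\cong\HH^0j_!\cE\oplus\mathcal R\), where \(\mathcal R\) is supported on \(\partial X_b\).
\end{lemma}
\begin{proof}
Choose for \(\pi\) a resolution of the pair \((X,\partial X)\) which is functorial for smooth analytic morphisms \cite{Wl}. The local flows of \(\sF\) then lift, so sections of \(\sF\) lift to logarithmic fields on \(\widetilde X\). By \eqref{eq:diff}, \(\epsilon\) is annihilated by \(\sJ_b\). The resulting map \(\cN_b\to\HH^0j_!\cE\) is an isomorphism off \(\partial X_b\), and hence it is surjective. Let \(\mathcal R\) be its kernel.

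Up to a shift, \(R\mathrm{Hom}_\sD(j_!\cE,\mathcal R)\) is the de Rham cohomology of the derived tensor product over \(\sO\) of \(\mathcal R\) with the dual of \(j_!\cE\). That dual is a direct image from \(\Af_b\setminus\partial X_b\), where \(\mathcal R\) vanishes. The tensor product is therefore zero by the projection formula; this does not require \(\mathcal R\) to be holonomic. Since \(j_!\cE\) lies in degrees \(\le0\), the group \(\mathrm{Ext}^1(\HH^0j_!\cE,\mathcal R)\) injects into \(\mathrm{Hom}(j_!\cE,\mathcal R[1])=0\). So the surjection splits.
\end{proof}

\begin{lemma}\label{lem:weight}
If \(\xi\) is a field as in \textup{(Q)} at \(x\in\partial X_b\), and \(h=\dv\xi\), then \(\operatorname{Re}h(x)>0\).
\end{lemma}
\begin{proof}
Near \(x\), the field \(\xi\) integrates to a multiplicative flow \(\lambda_t\), for \(|t|\le1\). The map \(\lambda_0\) is a retraction onto the zero set of \(\xi\). Let \(S_1\subset X^\circ\) be a small piece of smooth hypersurface, close to \(x\) and transversal to \(\xi\), with a volume form \(\nu\). Put \(G(t,p)=\lambda_t(p)\) for \(p\in S_1\). Solving \(\Lie_\xi\omega_b=h\omega_b\) along the flow gives
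\[
G^*\omega_b=t^{h(\lambda_0(p))}\,u(t,p)\,\frac{dt}t\wedge\nu
\]
with \(u\) a holomorphic unit.

Near a general point of \(\{t=0\}\), the map \(G\) lifts to \(\widetilde X\). Since \(G^{-1}(\partial X)=\{t=0\}\), the local equations of the \(D_i\) pull back to units times \(t^{c_i}\), where the \(c_i\in\NN\) are not all zero. Logarithmic forms pull back to logarithmic forms. Hence \(h(\lambda_0(p))\in\sum c_ia_i+\NN\), and its real part is at least \(\min_i\operatorname{Re}a_i\). Now let \(p\) tend to \(x\).
\end{proof}

\begin{lemma}\label{lem:R}
The module \(\mathcal R\) vanishes on every Zariski open set over which \textup{(Q)} holds.
\end{lemma}
\begin{proof}
Suppose not, and take a general point \(x\) of a component of its support in that open set. Near \(x\) the support lies in a single stratum, and hence in the zero set of the field \(\xi\) given by (Q). Choose analytic coordinates on \(\Af_b\) at \(x\) in which \(\xi\) extends to \(\sum w_iz_i\partial_i\), with \(w_i\in\NN\). Extend \(h=\dv\xi\) arbitrarily.

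Let \(\mathfrak a\) be the ideal generated by the \(z_i\) with \(w_i>0\). Let \(\mathcal R_k\subset\mathcal R^\an_x\) be the set of elements annihilated by \(\mathfrak a^{k+1}\). These sets exhaust \(\mathcal R_x^\an\). By Kashiwara's equivalence, \(\xi\) acts on \(\mathcal R_k/\mathcal R_{k-1}\) as the scalar \(k\). So \(\xi+h\) acts there as the function \(k+h\), which is a unit by Lemma~\ref{lem:weight}. Thus \(\xi+h\) acts injectively on \(\mathcal R_x^\an\).

By Lemma~\ref{lem:split}, \(\mathcal R\) is a quotient of \(\cN_b\), so it has a generator annihilated by \(\xi+h\). Hence \(\mathcal R_x^\an=0\), a contradiction.
\end{proof}

\begin{proposition}\label{prop:sat}
For the saturated system, \(\cN_b\cong j_!\cE\).
\end{proposition}
\begin{proof}
Apply \S\ref{d:lattice} to \(f_b\), to the direct image of \(\cE\) on \(\{f_b\neq0\}\subset\Af_b\), and to \(u=\omega_b\). Let \(L\subset L_+\) be the \(\sD\otimes\Lambda\)-submodule generated by \(f_b^s\omega_b\). Then \(L_!\subset L\), and \(\cN_b=L/sL\) by \S\ref{sit:N}.

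Choose \(m\) with \(s^mL_+\subset L_!\), and put \(\cE_m=\cE\otimes\Lambda f_b^s/(s^m)\). By \S\ref{sit:section}, the class of \(f_b^s\omega_b\) lies in the image of \(j_!\cE_m\to j_+\cE_m=L_+/s^mL_+\). The composite map \(j_!\cE_m\to L_+/L_!\) is zero, since its target is supported on \(\partial X_b\). Hence \(f_b^s\omega_b\in L_!\). So \(L=L_!\), and \(\cN_b=L_!/sL_!\cong j_!\cE\).
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (1) put \(K=C\) and \(Z=Z(\Omega)\), and use Proposition~\ref{prop:T}. In cases (2) and (3) put \(K=j_!\cE\) and \(Z=\partial X\). Use Lemmas~\ref{lem:split} and~\ref{lem:R} in case (2), and Proposition~\ref{prop:sat} in case (3).

In each case \(K\) is a regular holonomic complex in degrees \(\le0\), with \(\HH^0K=\cN_b\) and \(\DR K=K_Z\). Right exactness of the tensor product and \S\ref{d:rh} give
\[
\cN_b\otimes_\sD\sO(\Af_b)=\HH^0\bigl(K\otimes^L_\sD\sO(\Af_b)\bigr)=\HH^0(X_b,K_Z)=\HH_n(X_b,Z_b;\sL_b)^\vee .
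\]
Proposition~\ref{prop:red} now gives (1), (2) and (3). If \(K_Z\) is perverse, then \(K=\cN_b\). So \(\operatorname{Tor}_q^\sD(\cN_b,\sO(\Af_b))=\HH^{-q}(X_b,K_Z)\), and the same proposition gives (4).

For (5), define \(L_!\subset L\subset L_+\) as in the proof of Proposition~\ref{prop:sat}; this does not use (C). The module \(T=L/L_!\) is a subquotient of \(j_+\cE_m\), so it is regular holonomic. Multiplication by \(s\) gives the exact sequence
\[
0\to\ker(s|T)\to j_!\cE\to\cN_b\to T/sT\to0 .
\]
Hence \(\cN_b\) is regular holonomic and has the same class as \(j_!\cE\) in the Grothendieck group. By Proposition~\ref{prop:red}, the alternating sum in (5) equals \(\chi(X_b,K_{\partial X})=(-1)^n\chi(X_b^\circ)\). Near a general \(b\) the system is a connection, so only \(\Sol^0\) contributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here \(\sF=T_X(-\log D)\), and (T) holds in adapted local coordinates. A point lies in \(U\) exactly when \(\prod z_i^{-a_i}\) is holomorphic there. So \(Z(\Omega)\) is the union of the \(D_i\) with \(a_i\notin\ZZ_{\le0}\).

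Locally \(K_{Z(\Omega)}\) is an exterior product of \(!\)- and \(*\)-extensions in one variable. It is therefore perverse, and the order in which the extensions are taken is irrelevant. The two extensions agree when \(a_i\notin\ZZ\). So \(K_{Z(\Omega)}\) is the \(!\)-extension across the \(D_i\) with \(i\in I\), followed by the \(*\)-extension across the others. Its cohomology is dual to the homology of the stated pair, and Theorem~\ref{thm:main}(1) and (4) apply.

For the remark on the order, suppose that \(X\) is embedded by the complete linear system of \(\mathcal L^m\), with \(\mathcal L\) ample and \(m\gg0\). Then \(Y\) is normal and its ideal is generated by quadrics. The logarithmic Atiyah bundle of \(\mathcal L^m\) is isomorphic to that of \(\mathcal L\), so its twist by \(\mathcal L^m\) is globally generated. We may therefore take for \(\Xi\) the Euler field together with fields having quadratic coefficients. The equations \eqref{eq:system} then have order at most two.
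\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
Condition (C) holds, and (Q) holds away from \(\operatorname{Sing}D\). By Lemmas~\ref{lem:split} and~\ref{lem:R}, we have \(\cN_b=j_!\cE\oplus\mathcal R\) with \(\mathcal R\) supported at the singular points. In particular \(\cN_b\) is regular holonomic. By Proposition~\ref{prop:red}, a singular point \(x\) contributes
\[
\dim\bigl(\mathcal R\otimes_\sD\sO_x^\an\bigr)=\dim\bigl(\cN_b\otimes_\sD\sO^\an_x\bigr)=\dim\sO_{X,x}^\an/\dv(\sF_x^\an)
\]
extra solutions. This number does not change when \(\omega_b\) is multiplied by a unit. So we may take \(\omega_b=g^\alpha dz\), where \(g\) is a local equation of \(D\).

Logarithmic fields correspond to \((n-1)\)-forms \(\gamma\) such that \(dg\wedge\gamma=g\phi\) for some \(n\)-form \(\phi\). For these, \(d(g^\alpha\gamma)=g^\alpha(d\gamma+\alpha\phi)\). We must compute the quotient of \(\Omega^n_x\) by the forms \(d\gamma+\alpha\phi\). Taking \(\gamma\in dg\wedge\Omega_x^{n-2}\) shows that it is a quotient of the Brieskorn lattice \(H=\Omega_x^n/dg\wedge d\Omega_x^{n-2}\).

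We use the standard properties of \(H\); see \cite[Chapters 7 and 10]{He}. It embeds in the Gauss--Manin system, where \(t\) acts as \(g\) and \(\partial_t[dg\wedge\gamma]=[d\gamma]\). Index the \(V\)-filtration so that \(\partial_tt-c\) is nilpotent on \(\mathrm{Gr}_V^c\). Then \(V^c\subset H\subset V^{>0}\) for large \(c\), and both inclusions have finite codimension.

The quotient in question is \(H/(\partial_tt+\alpha)H_1\), where \(H_1=\{\phi\in H\mid t\phi\in\partial_t^{-1}H\}\). The space \(H/H_1\) is the image of multiplication by \(g\) on the Milnor algebra, so it has dimension \(\mu_x-\tau_x\). Since \(\operatorname{Re}\alpha\ge0\), the operator \(\partial_tt+\alpha\) is injective on \(V^{>0}\) and bijective on \(V^c\subset H_1\). The quotient therefore has dimension \(\dim H/V^c-\dim H_1/V^c=\mu_x-\tau_x\).
\end{proof}

\end{document}
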